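\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{satz}{Theorem}[section]
\newtheorem{lemma}[satz]{Lemma}
\newtheorem{assumption}[satz]{Assumption}
\newtheorem{conclusion}[satz]{Conclusion}
\newtheorem{ob}[satz]{Observation}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ev}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\pf}{\noindent Proof: }
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}
\begin{center}
{\LARGE\bf The Generic Channel Determines the Scaling Limit in General (Quantum) Many Body Theory}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study block-spin scaling limits of classical and quantum systems, discrete or continuous, in $n$ dimensions. For a scaling exponent $\gamma>n/2$ we prove that the limit of all $l$-point functions exists if and only if it exists for blocks with pairwise disjoint supports. Nothing is assumed about the channels in which some of the points stay close together. Positivity of the state, locality and translation invariance take the place of short-distance bounds and correlation inequalities. The statement is false for $\gamma\le n/2$. In the normal and the logarithmic regime we obtain a quasi-free limit from a decay condition on the smallest of the mutual distances, together with clustering of pairs.
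\end{abstract}

\section{Introduction}

In the renormalisation group picture one looks at a critical system through its \emph{block spins} \cite{Ka}. A local observable is summed over a region of diameter $R$ and divided by $R^\gamma$, and $R$ is sent to infinity. The \emph{scaling hypothesis} says that the correlation functions of these variables converge to those of a scale invariant theory.

What one knows or postulates about the microscopic $l$-point functions is usually of a different kind, namely an asymptotic law
\begin{equation}\label{hyp}
W_l(RX_1,\ldots,RX_l)\sim R^{-l(n-\gamma)}\,V_l(X_1,\ldots,X_l)
\end{equation}
for distinct points $X_i$. We call this regime, in which all mutual distances are of the same order, the \emph{generic channel}. A block average also integrates over all the other channels, in which the points form clusters and subclusters of any size. About these (\ref{hyp}) appears to say nothing.

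Requardt \cite{Re} analysed the passage to block spins in a model independent way. From the decay of the truncated functions in the generic channel he extracted exponents $\gamma_l$. He showed that, for separated blocks, the scaled truncated $l$-point function vanishes, stays finite or diverges according as $\gamma_l<\gamma_2$, $\gamma_l=\gamma_2$ or $\gamma_l>\gamma_2$. His full limit theory needs two further hypotheses: homogeneous asymptotics with $\gamma_l\le\gamma_2$ in all channels, and an $L^p$-condition which permits an interchange of limit and integration. Algebraic and dynamical properties of the limit, assumed to exist, are treated in \cite{Re2}.

Later work meets the same difficulty and resolves it by additional input. For the planar Ising model the pointwise limit is due to \cite{CHI}. Convergence and tightness of the magnetisation field \cite{CGN,FM} use separate estimates which rest on correlation inequalities and the random cluster representation. For the XOR-Ising model an Onsager type inequality serves this purpose \cite{JSW}. Abdesselam's general theory \cite{Ab} of fields with $\gamma>n/2$ takes as a hypothesis a bound of the form $\prod_i(\min_{j\ne i}|x_i-x_j|)^{-(n-\gamma)-\eps}$ on \emph{all} configurations.

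We show that no additional input is needed. For $\gamma>n/2$, convergence in the generic channel is \emph{necessary and sufficient} for the existence of the full scaling limit (Theorem \ref{main}). The limit has no contact terms and inherits the symmetries of the functions at separated points. Both extra hypotheses of \cite{Re} can therefore be dropped (Conclusion \ref{alt}). Examples show that the threshold $n/2$ is optimal.

In the normal regime, \cite{Re} assumes that all truncated functions are integrable. For a power law this means a decay exponent larger than $(l-1)n$. Other central limit theorems assume mixing or factorisation properties for products of observables, see \cite{GV,Ma,BG,FK}. We need only an exponent larger than $ln/2$, in terms of the smallest distance, and clustering of pairs without a rate. With a uniform version of the latter we also reach the exponent $ln/2$ itself, where logarithms appear (Theorem \ref{normal}).

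The main idea is that a cluster of points is just a generic configuration at a smaller scale, and that positivity converts this into a recursion between scales. The scheme is borrowed from the deduction of linear from multilinear estimates in harmonic analysis by Bourgain and Guth \cite{BoGu}. Removing diagonals by inclusion and exclusion is familiar from the Mayer expansion and from stochastic integration \cite{RW}. The role which the quadratic variation plays in section 3 is known from martingales and multiplicative systems \cite{McL,Mo}.

We do not derive (\ref{hyp}) for any particular Hamiltonian, and we consider only strictly local observables at equal times.

\section{Concepts and Tools}

Space is $G=\Z^n$ or $\R^n$, $\int dx$ is the sum or the Lebesgue integral, and $|x|$ is the maximum norm. We are given finitely many selfadjoint observables $A_a(x)$ with $\ev{A_a(x)}=0$, and their correlation functions
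\begin{equation}
W_{a_1\ldots a_l}(x_1,\ldots,x_l)=\ev{A_{a_1}(x_1)\cdots A_{a_l}(x_l)} .
\end{equation}
We write $W_l$ if the labels do not matter, and $W_l^T$ for the truncated functions.

A \emph{polynomial} $T$ is a finite sum of terms $\int A_{a_1}(x_1)\cdots A_{a_p}(x_p)\,d\mu$ with compactly supported complex measures $\mu$. We say that $T$ has \emph{degree} at most $p$ and \emph{weight} at most $w$ if it has such a representation with at most $p$ factors in each term and with total variations adding up to at most $w$. The following is assumed throughout.

\begin{assumption}\label{basic}
(i) Each $W_l$ is bounded, continuous and translation invariant. (ii) $\ev{1}=1$ and $\ev{T^*T}\ge0$ for all polynomials. (iii) $A_a(x)$ and $A_b(y)$ commute for $|x-y|\ge r_0$.
\end{assumption}

This covers local observables in any translation invariant state of a quantum spin system, and stationary classical fields with finite moments. We take $r_0\ge1$ to be a power of two. Constants $C$ may depend on the system and on the degrees involved, but never on the scales.

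A \emph{block observable of size} $r\ge1$ is an expression $S=\int g(x)A_a(x)\,dx$, where $g$ is a real bounded Borel function vanishing outside a cube of side $r$. Let $T$ have weight at most $w$. Then $|\ev{T}|\le Cw$, and weights are submultiplicative. By (iii),
\begin{equation}\label{comm}
\begin{split}
&[S,T]\ \text{has weight}\le C\|g\|_\infty w,\\
&[S,S']\ \text{has weight}\le C\min(r,r')^n\|g\|_\infty\|g'\|_\infty .
\end{split}
\end{equation}
For even $l$ we put
\begin{equation}
\|S\|_l:=\ev{S^l}^{1/l}+\|g\|_\infty r^{n/2}.
\end{equation}
H\"older's inequality fails for a general non-tracial state. The second term in $\|S\|_l$ restores it for block observables, uniformly in their sizes and positions.

\begin{lemma}\label{holder}
Let $l$ be even and let $S_1,\ldots,S_k$, $k\le l$, be block observables.

(a) $|\ev{S_1\cdots S_k}|\le C\prod_i\|S_i\|_l$.

(b) If $k<l$ and a polynomial of weight at most $w$ is inserted anywhere in the product, the expectation is bounded by $Cw\prod_i\|S_i\|_l$.

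(c) Exchanging $S_i$ and $S_{i+1}$ changes $\ev{S_1\cdots S_k}$ by at most
\[
C\min(r_i,r_{i+1})^n\|g_i\|_\infty\|g_{i+1}\|_\infty\prod_{j\neq i,i+1}\|S_j\|_l .
\]
\end{lemma}

\pf Call the $X_i=S_i/\|S_i\|_l$ \emph{letters}. Call a polynomial \emph{tame} if its degree and weight are bounded independently of the $S_i$. The coefficient function of $X_i$ is bounded by $r_i^{-n/2}\le1$. By (\ref{comm}), the commutator of a letter with a letter or with a tame polynomial is tame. Let $N\ge1$ be the smallest number such that $|\ev{w}|\le N^{|w|}$ for all words $w$ in the letters of length $|w|\le l$, repetitions being allowed.

We first claim that a product of $j<l$ letters and a bounded number of tame factors has expectation $O(N^j)$. We use induction on $j$, simultaneously for all bounds on the tame factors. The case $j=0$ is clear. Commuting a letter with a tame factor produces a term with $j-1$ letters. Up to $O(N^{j-1})$ we may therefore assume that the product is $uvT$, where $T$ is tame and $u,v$ are words with $|u|=\min(j,l/2)$. Now
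\[
|\ev{uvT}|^2\le\ev{uu^*}\ev{T^*v^*vT}.
\]
The first factor is at most $N^{2|u|}$. The second contains $2|v|=\max(0,2j-l)<j$ letters, so it is $O(N^{2|v|})$. This proves the claim. In particular, reordering a word of length $j\le l$ changes its expectation by $O(N^{j-2})$.

It remains to bound $N$. Fix a letter $X$. Let $b_s$ be the maximum of $|\ev{w}|/N^{|w|}$ over the words of length at most $l$ which contain $X$ at least $s$ times. In such a word move all copies of $X$ to the front, and split the result as $uv$ with $|u|=\min(|w|,l/2)$. Then $uu^*$ contains $X$ at least $\min(2s,l)$ times, and the Schwarz inequality gives
\[
b_s\le b_{\min(2s,l)}^{1/2}+CN^{-2}.
\]
Since $b_l=\ev{X^l}N^{-l}\le N^{-l}$, iteration yields $b_1\le CN^{-c}$ with $c=c(l)>0$. If $N>1$, then $b_1=1$ for some letter, by the minimality of $N$. Hence $N\le C$. This is (a), the claim is (b), and (c) follows from (b) and (\ref{comm}).\qed

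Our second tool separates the generic channel from the rest. Let $K\geq1$, and suppose that $S_p=\sum_{j\in J}S_{p,j}$ for $p=1,\ldots,k$. All these are block observables, $k\le l$, and $J\subset\Z^n$ has at most $CK^n$ elements. We call $j,j'$ \emph{neighbours}, $j\sim j'$, if $|j-j'|\le q$. Here $q=1$ in section 3 and $q=2$ in section 5. A primed sum runs over indices $j_1,\ldots,j_k$ no two of which are neighbours.

For a graph $\Gamma$ on $\{1,\ldots,k\}$ with $|\Gamma|$ edges, let $I_\Gamma$ be the sum of $\ev{S_{1,j_1}\cdots S_{k,j_k}}$ over all indices with $j_p\sim j_{p'}$ on every edge $pp'$. In particular $I_\emptyset=\ev{S_1\cdots S_k}$.

\begin{lemma}\label{mayer}
We have
\begin{equation}\label{may}
{\sum}'\ev{S_{1,j_1}\cdots S_{k,j_k}}=\sum_\Gamma(-1)^{|\Gamma|}I_\Gamma .
\end{equation}
If $\|S_{p,j}\|_l\le K^{-n/2}m_p$ for all $j$, then
\begin{equation}\label{graph}
|I_\Gamma|\le C\prod_{p\ \mathrm{isolated}}\|S_p\|_l\prod_{p\ \mathrm{not\ isolated}}m_p .
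\end{equation}
There is an extra factor $K^{-n/2}$ on the right if $\Gamma$ has a component with three or more vertices. The same statements hold for truncated expectations.
\end{lemma}

\pf Expanding $\prod_{p<p'}(1-1[j_p\sim j_{p'}])$ gives (\ref{may}). In $I_\Gamma$ the sum over the index of an isolated vertex restores $S_p$. A component with $s\ge2$ vertices admits at most $CK^n$ choices of its indices. By Lemma \ref{holder}(a) it contributes at most $CK^{n-sn/2}\prod m_p$. Truncated expectations are multilinear and also obey Lemma \ref{holder}(a), and nothing else was used.\qed

\section{Normal and Marginal Fluctuations}

Let $d(x)=\min_{i\ne j}|x_i-x_j|$.

\begin{assumption}\label{decay}
There is a non-increasing function $\varphi>0$, with $\eps(r):=r^n\varphi(r)$ bounded on $[r_0,\infty)$, such that for all $k\ge2$
\begin{equation}\label{dec}
|W_k(x_1,\ldots,x_k)|\le C_k\,\varphi(d(x))^{k/2}\qquad\text{if }d(x)\ge r_0 .
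\end{equation}
\end{assumption}

It suffices to have (\ref{dec}) for the truncated functions. The bound is very weak outside the generic channel: it requires no decay at all as long as two of the points remain close. We put
\begin{equation}
\Lambda(R):=1+\sum_{r_0\le r\le R}\eps(r),
\end{equation}
where $r$ runs through the powers of two. $\Lambda$ is bounded exactly if $\varphi(|x|)$ is integrable at infinity. In that case $\varphi$ may be allowed to depend on $k$, since one can pass to $\sum_kc_k\varphi_k$ with small $c_k>0$. For $\varphi(r)=r^{-n}$ we have $\Lambda(R)\sim\log_2R$.

\subsection{Bounds on the Moments}

In this section $l\ge4$ is a power of two, and all block observables have $|g|\le1$. Let $N=N(R)$ be the supremum of $r^{-n/2}\|S\|_l$ over all of them with size $r\in[1,R]$. It is finite, non-decreasing in $R$ and at least $1$.

A \emph{normalised word} is a product of factors $r_i^{-n/2}S_i$ with sizes $r_i\le R$. By Lemma \ref{holder}, a normalised word of length $k\le l$ has expectation $O(N^k)$, and reordering it costs $O(N^{k-2})$.

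For a power of two $r$ with $r_0\le r\le R$, let $S^{r,j}$ be the part of $S$ in the cube $rj+[0,r)^n$. Cubes which are not neighbours have distance at least $r$. For $S,\tilde S$ of size $R$ we define
\begin{equation}
Q_r:=R^{-n}\sum_{j\sim j'}S^{r,j}\tilde S^{r,j'},\qquad D_r:=Q_{2r}-Q_r\quad(2r\le R).
\end{equation}
Neighbouring cubes have neighbouring parents. With $t=R/r$ we therefore get
\begin{equation}\label{D}
D_r=t^{-n}\sum_\alpha Y_\alpha,\qquad Y_\alpha=r^{-n}S^{r,j}\tilde S^{r,j'},
\end{equation}
where $\alpha=(j,j')$ runs through the at most $Ct^n$ pairs which are not neighbours although their parents are. The two factors of $Y_\alpha$ commute, so $Y_\alpha$ and $D_r$ are selfadjoint.

\begin{lemma}\label{increment}
Let $w$ be a normalised word of length $l-2$ with all sizes in $[r,R]$. Then
\[
|\ev{D_rw}|\le C\big(\eps(r)+t^{-n/l}N^2\big)N^{l-2}.
\]
\end{lemma}

\pf Expand $\ev{D_r^{l/2}}$ by (\ref{D}). At most $Ct^{nl/2-n}$ terms contain two neighbouring cubes, and each of these is $O(N^l)$. In every other term all $l$ points have mutual distances at least $r$, so by (\ref{dec}) the term is $O(\eps(r)^{l/2})$. Thus
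\begin{equation}\label{top}
|\ev{D_r^{l/2}}|\le C\eps(r)^{l/2}+Ct^{-n}N^l .
\end{equation}

Next consider a product of total length $l$, made of copies of $D_r$ (counted with length two) and of normalised factors with sizes in $[r,R]$. Exchange one $D_r$ with an adjacent factor of size $r_i$. At most $C(r_i/r)^n$ of the $Y_\alpha$ fail to commute with this factor. By Lemma \ref{holder}(c) each of them costs at most $C(r/r_i)^{n/2}N^{l-2}$. The total cost is at most
\[
Ct^{-n}(r_i/r)^{n/2}N^{l-2}\le Ct^{-n/2}N^l .
\]

Let $b_s$ be the supremum of $|\ev{D_r^sw}|/N^l$ over normalised words $w$ of length $l-2s$ with sizes in $[r,R]$. For $s\le l/4$ write $w=uv$ with $|v|=l/2$. Then
\[
|\ev{D_r^suv}|^2\le\ev{D_r^suu^*D_r^s}\ev{v^*v}\le C(b_{2s}+t^{-n/2})N^{2l}.
\]
Iterating from $s=1$ gives $b_1\le C(b_{l/2}+t^{-n/2})^{2/l}$. Now insert (\ref{top}).\qed

\begin{lemma}\label{rosenthal}
$N(R)^2\le C\Lambda(R)$.
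\end{lemma}

\pf Let $K$ be large, let $S$ have size $R'\le R$, and put $X=R'^{-n/2}S$. If $R'<2Kr_0$, then $\ev{X^l}\le C_K$. Otherwise choose a power of two $r$ with $K\le R'/r<2K$, and apply Lemma \ref{mayer} to $\ev{X^l}$, using the cubes of side $r$.

The primed sum is at most $C((R'/r)^n\eps(r))^{l/2}\le C_K$ by (\ref{dec}). A graph with a component of three or more vertices contributes $O(K^{-n/2}N^l)$.

Every other non-empty graph is a matching. For such a graph $I_\Gamma$ is the expectation of a linear combination of normalised words, and the absolute values of the coefficients have bounded sum. Moving the two factors belonging to one edge to the front, we get
\[
I_\Gamma=\ev{Q_rw}+O(N^{l-2}).
\]
Here $Q_r$ is formed at scale $R'$, and $w$ is a combination of the same kind, of length $l-2$ and with sizes $r$ and $R'$. Write $Q_r=Q_{r_0}+\sum_{r_0\le r'<r}D_{r'}$. The polynomial $Q_{r_0}$ has bounded weight, so Lemma \ref{holder}(b) applies to it. Lemma \ref{increment} applies to the other terms, and $\sum_{r'<r}(r'/R')^{n/l}\le CK^{-n/l}$.

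Adding up and taking the supremum over $S$, we find
\[
N^l\le C_K+C\Lambda(R)N^{l-2}+CK^{-n/l}N^l ,
\]
with $C$ independent of $K$. We fix $K$ so that $CK^{-n/l}\le1/2$.\qed

\subsection{The Quasi-Free Limit}

Some cluster property is needed to identify the limit. Indeed, independent signs multiplied by one common random amplitude satisfy (\ref{dec}) and lead to a mixture of Gaussians. We put
\[
U(x_1,x_2,x_3,x_4):=W_4(x_1,x_2,x_3,x_4)-W_2(x_1,x_2)W_2(x_3,x_4).
\]

\begin{assumption}\label{pairs}
One of the following holds, for all labels.

(N) $\Lambda$ is bounded, and $U(x_1,x_2,x_3+z,x_4+z)\to0$ as $|z|\to\infty$, for fixed $x_i$.

(M) $\Lambda$ is unbounded, and for every $\delta>0$ there is a $u$ such that $|U|\le\delta\varphi(r)^2$ whenever $r\ge u$, the distances $|x_1-x_2|$ and $|x_3-x_4|$ lie in $[r,4r]$, and $|x_1-x_3|\ge ur$.
\end{assumption}

The cluster property in (N) holds in every pure phase. In both cases $\eps(r)/\Lambda(R)\to0$ when $r$ and $R$ tend to infinity.

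Let $f_1,\ldots,f_k$ be real, continuous and compactly supported, and put
\begin{equation}\label{X}
S_p=\int f_p(x/R)A_{a_p}(x)\,dx,\qquad X_p=(R^n\Lambda(R))^{-1/2}S_p .
\end{equation}
Since $\Lambda(LR)/\Lambda(R)$ is bounded for fixed $L$, we may assume in the derivation of (\ref{H}) below that $|f_p|\le1$ and that the supports lie in a unit cube. Take $l\ge2k$. By Lemma \ref{rosenthal}, normalised words of length $j\le l$ have expectation $O(\Lambda^{j/2})$. Fix a large $K$, and let $r$ be the power of two with $K\le R/r<2K$.

We first show that $Q_r$, formed from any two of the $S_p$, is almost a number. With $|B|_\Omega:=\ev{B^*B}^{1/2}$ the claim is
\begin{equation}\label{conc}
\limsup_{R\to\infty}\Lambda(R)^{-1}\,|Q_r-\ev{Q_r}|_\Omega\le CK^{-n/2}.
\end{equation}
Let $u\ge r_0$ be a fixed power of two, and write $Q_r=Q_u+\sum_{u\le r'<r}D_{r'}$. Put $t=R/r'$ and expand the variance of $D_{r'}$ by (\ref{D}). There are at most $Ct^n$ pairs $(\alpha,\alpha')$ which involve neighbouring cubes, and each has covariance $O(\Lambda^2)$. The other pairs have covariance $O(\eps(r')^2)$ by (\ref{dec}). Hence
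\[
|D_{r'}-\ev{D_{r'}}|_\Omega\le Ct^{-n/2}\Lambda+C\eps(r').
\]

In case (N) the sum over $r'$ is at most $CK^{-n/2}+C\sum_{r'\ge u}\eps(r')$. Moreover,
\[
|Q_u-\ev{Q_u}|_\Omega^2\le CR^{-n}\int_{|z|\le R}\int_{|v|,|v'|\le2u}|U(v,0,z,z+v')|\,dv\,dv'\,dz ,
\]
which tends to zero by dominated convergence. Letting $u\to\infty$ gives (\ref{conc}).

In case (M) choose $u$ according to a given $\delta$. All but $Cu^nt^n$ pairs $(\alpha,\alpha')$ then have covariance at most $C\delta\eps(r')^2$. So
\[
|D_{r'}-\ev{D_{r'}}|_\Omega\le Ct^{-n/2}\Lambda+C\delta^{1/2}\eps(r')+Cu^{n/2}t^{-n/2}.
\]
The sum over $r'$ is at most $C(K^{-n/2}+\delta^{1/2})\Lambda+C_u$, and $Q_u$ has weight at most $C_u$. We divide by $\Lambda\to\infty$ and then let $\delta\to0$. This proves (\ref{conc}). It holds for $Q_r^*$ as well, since taking the adjoint only exchanges the two observables.

Now apply Lemma \ref{mayer} to $\ev{X_1\cdots X_k}$. The primed sum is at most $C_K(\eps(r)/\Lambda)^{k/2}$ and tends to zero. Graphs which are not matchings contribute $O(K^{-n/2})$.

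For a matching $\Gamma$ we move the paired factors to the front, pair by pair. We keep the order within each pair and among the unpaired factors. Only two kinds of exchange occur. Exchanging a factor of size $r$ with one of size $R$ costs $O((r/R)^{n/2})$, by Lemma \ref{holder}(c). Exchanging factors from two different pairs costs nothing unless their cubes are neighbours, and this happens for a fraction $O(K^{-n})$ of the indices. With $Q^{pp'}$ denoting $Q_r$ for $S_p,S_{p'}$, $p<p'$, we obtain
\[
I_\Gamma=\Big\langle\prod_{pp'\in\Gamma}\Lambda^{-1}Q^{pp'}\prod_{p\ \mathrm{unpaired}}X_p\Big\rangle+O(K^{-n/2}).
\]
By (\ref{conc}) and the Schwarz inequality we can replace the $Q^{pp'}$ by their expectations, one after the other from the left. The case $k=2$ of (\ref{may}) shows that $\Lambda^{-1}\ev{Q^{pp'}}=c_{pp'}+o(1)$, where $c_{pp'}:=\ev{X_pX_{p'}}$. As $K$ is arbitrary, we have proved that for every non-empty $B\subset\{1,\ldots,k\}$
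\begin{equation}\label{H}
H(B):=\sum_{\Gamma}(-1)^{|\Gamma|}\prod_{pp'\in\Gamma}c_{pp'}\;\Big\langle\prod_{p\in B\setminus\Gamma}X_p\Big\rangle\longrightarrow0 .
\end{equation}
The sum runs over all matchings in $B$, including the empty one, and $B\setminus\Gamma$ is the set of unpaired points. With $H(\emptyset)=1$, inclusion and exclusion gives
\[
\Big\langle\prod_{p\in B}X_p\Big\rangle=\sum_\Gamma\prod_{pp'\in\Gamma}c_{pp'}\;H(B\setminus\Gamma).
\]
The $c_{pp'}$ are bounded, so only the complete pairings survive in the limit.

Finally, $c_{pp'}=\Lambda^{-1}\int W_{a_pa_{p'}}(0,z)F_R(z)\,dz$ with
\[
F_R(z)=R^{-n}\int f_p(x/R)f_{p'}((x+z)/R)\,dx .
\]
The function $F_R$ is bounded and vanishes for $|z|>LR$, with some $L\geq1$. For $|z|\le\eta R$ it is uniformly close to $\int f_pf_{p'}$ if $\eta$ is small and $R$ is large. By (\ref{dec}), the integral of $|W_2|$ is $O(\Lambda)$ over $|z|\le R$, and it is $o(\Lambda)$ over the shell $\eta R<|z|\le LR$. We have thus shown:

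\begin{satz}\label{normal}
Under Assumptions \ref{decay} and \ref{pairs}, the variables (\ref{X}) satisfy, as $R\to\infty$,
\begin{align*}
\ev{X_1\cdots X_k}&=\sum_{\mathrm{pairings}}\ \prod_{p<p'}\ev{X_pX_{p'}}+o(1),\\
\ev{X_pX_{p'}}&=\frac1{\Lambda(R)}\int_{|z|\le R}W_{a_pa_{p'}}(0,z)\,dz\cdot\int_{\R^n}f_pf_{p'}+o(1).
\end{align*}
In case (N) the limit theory exists and is a quasi-free white noise, in general non-commutative.
\end{satz}

\noindent Remark: In case (M), with $\varphi(r)=r^{-n}$ and $W_2(0,z)$ asymptotic to a positive multiple of the Euclidean $|z|^{-n}$, the limit is a Gaussian white noise with normalisation $(R^n\log R)^{1/2}$. Condition (\ref{dec}) is pointwise, so it is not literally implied by integrability of the $W_l^T$. For power laws it lowers the required exponent from $(l-1)n$ to $ln/2$.

\section{The Scaling Hypothesis and the Problem of the Channels}

We turn to the critical regime and first recall the cluster hypothesis of \cite{Re}, for a single observable. There it is assumed that $(1+H_l)W_l^T$ tends to a constant when all distances become large, with $H_l$ homogeneous of degree $\alpha_l'$ in the difference variables. We keep only the following part of this.

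\begin{assumption}\label{power}
For every $l\ge2$ there are an exponent $\alpha'_l$ and a continuous function $V_l^T\not\equiv0$, defined at non-coinciding points, such that
\[
R^{\alpha'_l}W_l^T(x)-V^T_l(x/R)\to0\qquad(R\to\infty),
\]
uniformly for $x/R$ in compact sets of non-coinciding configurations. We put $\gamma_l=n-\alpha'_l/l$. We also allow $W_l^T$ to decay faster than any power on these sets, and then put $\gamma_l=-\infty$.
\end{assumption}

The requirement $\gamma_l\le\gamma_2$ should not be imposed on the other channels. Take any centred spin variable with values $\pm1$. Then
\[
W_4^T(x,x,x,y)=-2W_2(x,y).
\]
In this channel the exponent is $\alpha_4'=\alpha'_2$, and we get $\gamma_4=n-\alpha'_2/4>\gamma_2$ whenever $\alpha'_2>0$. Read literally, the requirement thus excludes the Ising model. Such a channel can be harmless only because of its small volume, and one needs an argument which takes this into account for all patterns of clusters at once.

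The two-point function shows how this can be done. Cut a block of size $R$ into $K^n$ subblocks. The pairs of distant subblocks belong to the generic channel. There are only $O(K^n)$ neighbouring pairs, and by the Schwarz inequality each is bounded by the variance at scale $R/K$. If variances grow like $R^{2\gamma}$, these pairs make up a fraction $K^{n-2\gamma}$ of the total. For $\gamma>n/2$ this fraction is small.

The restriction $\gamma>n/2$ is necessary. For $\gamma<n/2$, independent spins have vanishing correlations at separated points, while the scaled variance diverges. For $\gamma=n/2$, take the stationary Gaussian field on $\R^n$ with spectral density
\[
s(p)=e^{-p^2}\big(2+\sin\log\log(e+1/|p|)\big).
\]
For $p\neq0$ we have $s(p/R)-(2+\sin\log\log R)\to0$. By dominated convergence, the covariance of the block variables with test functions $f,g$ and normalisation $R^{n/2}$ is
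\[
(2+\sin\log\log R)\int fg+o(1).
\]
Together with Wick's formula this gives:

\begin{ob}\label{sharp}
For every $\gamma\le n/2$ there is a system for which all scaled $l$-point functions converge for test functions with disjoint supports, but the scaled variance does not converge.
\end{ob}

\section{The General Analysis in the Critical Regime}

To each label we attach a continuous normalisation $\rho_a:[1,\infty)\to(0,\infty)$ with
\begin{equation}
\lim_{R\to\infty}\rho_a(LR)/\rho_a(R)=L^{\gamma_a}\quad(L>0),\qquad\gamma_*:=\min_a\gamma_a>n/2 .
\end{equation}
Logarithmic corrections to $R^{\gamma_a}$ are thus allowed, and $R^{n/2}=o(\rho_a(R))$. For real $f\in\D(\R^n)$ we put
\begin{equation}
A_{a,R}(f):=\rho_a(R)^{-1}\int f(x/R)A_a(x)\,dx .
\end{equation}
A tuple of test functions is called \emph{generic} if the supports are pairwise disjoint. Let $l$ be even.

\begin{assumption}\label{gen}
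For each label $a$ and each generic tuple $f_1,\ldots,f_l$, the expectation $\ev{A_{a,R}(f_1)\cdots A_{a,R}(f_l)}$ remains bounded as $R\to\infty$.
\end{assumption}

This concerns a single order $l$. No uniformity in the test functions is required, and the bound may deteriorate arbitrarily fast when the supports approach each other.

\subsection{The A Priori Bound}

We fix a label and omit it. Put $\kappa=nl$. Let $\F$ be the set of smooth real functions supported in $[-2,2]^n$ whose derivatives of order at most $\kappa$ are bounded by one. We regard $S_R(f)=\int f(x/R)A(x)\,dx$, $f\in\F$, as a block observable of size $4R$, and define
\begin{equation}
m(R):=\sup_{f\in\F}\|S_R(f)\|_l\le CR^n\qquad(R\ge1).
\end{equation}
Let $h$ be smooth and supported in $[-1,1]^n$, and let $v\in\R^n$ and $r\ge1$. Translating by a point $z\in G$ with $|z-v|\le1$, we see that
\begin{equation}\label{piece}
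\Big\|\int h((x-v)/r)A(x)\,dx\Big\|_l\le\|h\|_{C^\kappa}\,m(r).
\end{equation}

Choose a smooth $\chi\ge0$, supported in $[-1,1]^n$, with $\sum_{j\in\Z^n}\chi(X-j)=1$. For $K\ge1$ put $\chi_j(X)=\chi(KX-j)$. If $|j-j'|>2$, the supports of $\chi_j$ and $\chi_{j'}$ are disjoint.

Let $f\in\F$ and $r=R/K\ge1$. Then $S_R(f)=\sum_jS_R(f\chi_j)$, with at most $CK^n$ terms. The $j$-th term has the form (\ref{piece}), with $v=rj$ and $h(Y)=f((Y+j)/K)\chi(Y)$. Hence $\|S_R(f\chi_j)\|_l\le Cm(r)$, and Lemma \ref{mayer} gives
\begin{equation}\label{rec1}
\begin{split}
\ev{S_R(f)^l}\le{}&\Big|{\sum}'\ev{S_R(f\chi_{j_1})\cdots S_R(f\chi_{j_l})}\Big|\\
&+C\sum_{s=2}^l\big(K^{n/2}m(r)\big)^sm(R)^{l-s}.
\end{split}
\end{equation}
Here and below $C$ does not depend on $K$, $R$ or $f$.

We need a bound on the primed sum which is uniform in $f$. Write $f=p_j+e_j$, where $p_j$ is the Taylor polynomial of $f$ at $j/K$ of degree $\kappa-1$. For $|\beta|\le\kappa$ we have $|\partial^\beta e_j|\le CK^{|\beta|-\kappa}$ on the support of $\chi_j$. So the function $e_j((Y+j)/K)\chi(Y)$ has $C^\kappa$-norm at most $CK^{-\kappa}$. By (\ref{piece}),
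\[
\|S_R(e_j\chi_j)\|_l\le CK^{-\kappa}m(r),\qquad\|S_R(p_j\chi_j)\|_l\le Cm(r).
\]
Insert this splitting into the primed sum. By Lemma \ref{holder}(a), the terms which contain at least one $e_j$ add up to at most
\[
CK^{nl}K^{-\kappa}m(r)^l=Cm(r)^l .
\]
The remaining terms are linear combinations, with bounded coefficients, of expectations taken on generic tuples of the functions $(X-j/K)^\beta\chi_j(X)$, $|\beta|<\kappa$. For fixed $K$ there are only finitely many such tuples. By Assumption \ref{gen} these terms add up to at most $C_K\rho(R)^l$ for large $R$.

We now take the supremum over $f$ in (\ref{rec1}). Young's inequality absorbs the powers $m(R)^{l-s}$ into the left side. Since $R^{n/2}=o(\rho(R))$, we arrive at
\begin{equation}\label{rec2}
m(R)\le C_K\,\rho(R)+C_1K^{n/2}\,m(R/K)
\end{equation}
for large $R$, with $C_1$ independent of $K$.

Fix $K>1$ so large that $C_1K^{n/2-\gamma}\le1/4$. Then $\mu=m/\rho$ satisfies
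\[
\mu(R)\le C_K+\tfrac12\,\mu(R/K)
\]
for all $R$ beyond some $R_1\ge K$. As $\mu$ is bounded on $[1,R_1]$, it is bounded on $[1,\infty)$. A test function with larger support is brought into a multiple of $\F$ by a fixed dilation. We have proved:

\begin{lemma}\label{apriori}
Under Assumption \ref{gen}, $m(R)\le C\rho(R)$ for all $R\ge1$. In particular, $\|A_{a,R}(f)\|_l\le C_L\|f\|_{C^\kappa}$ for all $R\ge1$ and all $f$ supported in $[-L,L]^n$.
\end{lemma}

\subsection{The Passage to the Limit}

Let $k\le l$, and let $f_1,\ldots,f_k$ be arbitrary test functions with arbitrary labels. We abbreviate
\[
W^{(R)}(f_1,\ldots,f_k):=\ev{A_{a_1,R}(f_1)\cdots A_{a_k,R}(f_k)} .
\]
These numbers are bounded, by Lemmas \ref{holder} and \ref{apriori}. The parameter $K$ is now free again. From (\ref{piece}) and Lemma \ref{apriori} we get
\[
K^{n/2}\|A_{a,R}(f_p\chi_j)\|_l\le CK^{n/2}\,\frac{\rho_a(R/K)}{\rho_a(R)}\longrightarrow CK^{n/2-\gamma_a}\qquad(R\to\infty),
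\]
where $C$ depends on $f_p$ but not on $K$ or $j$. A non-empty graph has at least two vertices which are not isolated. Lemma \ref{mayer} therefore yields
\begin{equation}\label{err}
\limsup_{R\to\infty}\Big|W^{(R)}(f_1,\ldots,f_k)-{\sum}'W^{(R)}(f_1\chi_{j_1},\ldots,f_k\chi_{j_k})\Big|\le CK^{n-2\gamma_*}.
\end{equation}
For fixed $K$ the primed sum is finite and involves only generic tuples. If it converges for every $K$, then (\ref{err}) shows that $W^{(R)}(f_1,\ldots,f_k)$ has the Cauchy property. All this applies equally to truncated functions, and we obtain our main result.

\begin{satz}\label{main}
Let $\gamma_*>n/2$.

(a) Suppose that Assumption \ref{gen} holds for one even $l$. Then all scaled $k$-point functions with $k\le l$ are bounded, for arbitrary test functions. If one of them converges on all generic tuples along a sequence $R\to\infty$, it converges on all tuples along that sequence. The limit satisfies
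\begin{equation}\label{pv}
W^\infty(f_1,\ldots,f_k)={\sum}'W^\infty(f_1\chi_{j_1},\ldots,f_k\chi_{j_k})+O(K^{n-2\gamma_*})
\end{equation}
as $K\to\infty$. The same holds for the truncated functions.

(b) The scaling limit $R\to\infty$ of the whole hierarchy of correlation functions exists if and only if it exists on generic tuples. It is then determined by its values on generic tuples.
\end{satz}

Formula (\ref{pv}) says that there are no contact terms. Suppose that $W^\infty$ is given on generic tuples by a function $V_k$. The primed sum is then $\int V_k\,\theta_K\prod f_p$, where $0\le\theta_K\le1$ and $\theta_K\to1$ at non-coinciding points. So $W^\infty$ is the principal value of $V_k$, and the existence of this principal value is part of the conclusion. If $V_k$ is locally integrable, it is the ordinary integral.

\subsection{The Limit Theory}

Assume now that we are in case (b). By Lemma \ref{apriori} and the kernel theorem, the $W^\infty$ are distributions. They have the following properties.

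\medskip\noindent\emph{Commutativity and scale invariance.} By Lemma \ref{holder}(c), exchanging two factors costs $O(R^n/\rho_a\rho_b)$, which tends to zero. So the $W^\infty$ are symmetric, in agreement with \cite{Re2}. They are invariant under all translations of $\R^n$. On the lattice this follows from Lemma \ref{apriori}, because rounding a translation changes a test function by $O(1/R)$ in $C^\kappa$. From $A_{a,R}(f(\cdot/L))=\rho_a(LR)\rho_a(R)^{-1}A_{a,LR}(f)$ we get
\begin{equation}
W^\infty(f_1(\cdot/L),\ldots,f_k(\cdot/L))=L^{\gamma_{a_1}+\cdots+\gamma_{a_k}}\,W^\infty(f_1,\ldots,f_k).
\end{equation}

\noindent\emph{Further symmetries.} Let $\Phi$ be a diffeomorphism between open subsets of $\R^n$. For test functions supported in its domain put $f^\Phi=(b_af)\circ\Phi^{-1}$, with smooth weights $b_a$. If $W^\infty$ is invariant under $f\mapsto f^\Phi$ on generic tuples, it is invariant on all tuples. Indeed, $(f_p\chi_j)^\Phi$ is supported in a cube of side $C/K$ and has derivatives of order $i$ bounded by $CK^i$. So (\ref{err}) also holds for the decomposition $f_p^\Phi=\sum_j(f_p\chi_j)^\Phi$, and the two primed sums have the same limit. In particular, rotational or conformal covariance at separated points carries over to the full theory.

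\medskip\noindent\emph{The random field.} Let the observables be bounded operators or classical random variables. For $f=(f_a)$ put $A_R(f)=\sum_aA_{a,R}(f_a)$ and $E_R(f)=\ev{e^{iA_R(f)}}$. We use
\[
\|e^{iX}e^{iY}-e^{i(X+Y)}\|\le\tfrac12\|[X,Y]\| .
\]
By (\ref{comm}), $\|[A_R(f),A_R(g)]\|\to0$. Hence $E_R$ is asymptotically positive definite, and
\[
|E_R(f)-E_R(g)|\le\ev{A_R(f-g)^2}^{1/2}+o(1).
\]
By Lemma \ref{apriori} and a diagonal argument, every sequence $R\to\infty$ has a subsequence along which $E_R$ converges to a continuous positive definite functional. By Minlos' theorem \cite{GeVi}, this is the characteristic functional of a random distribution $\Psi$.

The spectral distribution of $A_R(f)$ converges weakly to the law of $\Psi(f)$, and all its moments are bounded. So the moments converge too, and by polarisation $\Psi$ has the moments $W^\infty$. If these determine the law of each $\Psi(f)$, for instance by Carleman's condition, then $E_R$ converges without passing to subsequences. In that case $\Psi$ is stationary and self-similar.

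\medskip\noindent\emph{Non-triviality.} Suppose that only finitely many of the truncated limit functions are non-zero. For fixed $f$, the limits of $\ev{A_R(f)^k}$ are the moments of a probability measure, by Hamburger's theorem. Its characteristic function is the exponential of a polynomial. By Marcinkiewicz' theorem \cite{Mar} this polynomial has degree at most two. By polarisation all truncated functions of order $k\ge3$ vanish. This argument is classical, cf.\ \cite{Ro}.

\subsection{The Three Alternatives}

We return to Assumption \ref{power} and take $\rho(R)=R^{\gamma_2}$. On generic tuples the scaled truncated $l$-point function equals
\[
R^{l(\gamma_l-\gamma_2)}\Big(\int V_l^T\prod_pf_p+o(1)\Big).
\]
Subtuples of a generic tuple are generic. So the full functions converge on generic tuples if and only if the truncated ones do. Theorem \ref{main} now gives:

\begin{conclusion}\label{alt}
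Let Assumption \ref{power} hold with $\gamma_2>n/2$. The scaling limit of all correlation functions exists, for arbitrary and possibly overlapping blocks, if and only if $\gamma_l\le\gamma_2$ for all $l$. In that case:

(i) if $\gamma_l<\gamma_2$, the truncated $l$-point function of the limit vanishes identically;

(ii) if $\gamma_l=\gamma_2$, it is the principal value of $V_l^T$ and is not zero;

(iii) either the limit is Gaussian, or $\gamma_l=\gamma_2$ for infinitely many $l$.
\end{conclusion}

Suppose that $V^T_l=\mathrm{const}/H_l$, with $H_l$ continuous and positive for $y\ne0$ as in the example of \cite{Re}. Then $V_l^T$ is locally integrable in case (ii), since $\alpha'_l<ln/2\le(l-1)n$. The integral formula of \cite{Re} thus holds for all positions of the blocks, including coinciding ones, without the $L^p$-condition imposed there.

We close with an example which shows that $l$ must be even in Theorem \ref{main}(a). Let $G=\Z^n$, $0<\Delta<n/2$ and $\gamma=n-\Delta$. Put $A=A^0+B$, where $A^0$ is Gaussian with covariance $(1+x^2)^{-\Delta}$ and $B$ is the following independent field. For $i\ge1$ let
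\[
r_i=2^{i^2},\qquad M_i=i+2,\qquad\lambda_i=2^{-i}r_i^{-n-2\Delta}.
\]
Independently for each $i$ and each $z\in\Z^n$, with probability $\lambda_i$, add a value $a$ on the cube $z+[0,r_i)^n$ and a value $b$ on its translate by $M_ir_i$ along the first axis. The pair $(a,b)$ equals $(1,1)$, $(-1,1)$ or $(0,-1)$ with probabilities $\frac14,\frac14,\frac12$. Among its moments of order one to three, only those of $a^2$, $b^2$ and $a^2b$ are non-zero, and they are positive. Since $\sum\lambda_ir_i^n<\infty$, the field $B$ has moments of all orders.

The covariance of $B$ at distance $d$ is at most
\[
2\sum_{r_i>d}2^{-i}r_i^{-2\Delta}=o(d^{-2\Delta}).
\]
So the block variables of $B$ tend to zero in mean square, and those of $A$ converge in law to a Gaussian field.

The $i$-th scale contributes to $W_3$ only if the ratio of the largest to the smallest distance is at least $M_i-1$, and it has finite range. On a generic tuple the scaled three-point function therefore vanishes for large $R$. On the other hand, let $f\ge0$ be equal to one on $[-3,3]^n$, and let $R=M_ir_i$. All contributions to $W_3$ are non-negative, so
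\[
\ev{A_R(f)^3}\ge R^{-3\gamma}\lambda_iR^nr_i^{3n}=2^{-i}M_i^{\,n-3\gamma}r_i^{\Delta}\longrightarrow\infty .
\]
Thus convergence in the generic channel up to order three does not bound the third moment. The example also shows that divergence of the correlation functions does not exclude a limit in law.

To sum up, for $\gamma>n/2$ the scaling hypothesis need only be checked on separated blocks. Control of the generic channel at an even order gives control of all channels up to that order, and neither the threshold $n/2$ nor the parity condition can be removed.

\end{document}
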